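\documentclass[aps,prc,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\vb}[1]{\mathbf{#1}}
\begin{document}

\title{Mach peaks in viscous heavy-ion collisions: an exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mach cone of a jet is followed analytically, in linear response, through
a conformal plasma with longitudinal and transverse expansion (Gubser flow)
and into the final azimuthal particle distribution. A cone forms for every
jet path, but it leaves a sharp peak only for some paths. Let $1/q$ be the
size of the fireball, and let the jet start at $(x_0,b)$ and move along $x$.
For production points within $1.27/q$ of the center there is exactly one Mach
angle if $2q^2b^2>1+q^2x_0^2$, and none otherwise. The angle, strength, and
momentum spectrum of the peak follow from elementary equations. At small
shear viscosity over entropy density, $\eta/s$, the peak has a universal
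profile with width $\propto(\eta/s)^{1/2}$ and height
$\propto(\eta/s)^{-1/4}$. A jet aimed at the center gives a Mach double peak
only if it starts beyond $1.42/q$.
\end{abstract}

\maketitle

\section{Introduction}

The quark-gluon plasma created at RHIC and the LHC has a small ratio of shear
viscosity over entropy density, $\eta/s$. A jet crossing it is supersonic and
should excite a Mach cone and a diffusion wake \cite{Stoecker,CST}. The wake
has now been observed \cite{CMS}. The cone was first proposed as the origin
of the double peak in two-particle correlations, but triangular flow
\cite{Alver} and jet deflection \cite{Betz} produce such a structure too.
Radial flow also distorts the cone \cite{Satarov,Tachibana}.

Bouras, Betz, Xu, and Greiner \cite{Bouras} simulated jets in an expanding
gas of massless gluons with constant $\eta/s$. They found cones at small
viscosity, which fade as $\eta/s$ grows. They attributed a double peak to the
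cone for a jet aimed at the center (scenario I), found a single peak for an
off-center jet (scenario II), and traced the double peak of a multiple-jet
average to deflection (scenario III). These conclusions rest on a few paths
and viscosities, and on an interpretation of the simulated distributions.

The closest analytic work locates the sound front by geometrical acoustics
\cite{Khachatryan}, or sums perturbations of Gubser flow
\cite{Gubser,GY} numerically for selected jets \cite{SS,Yan}. Shuryak and
Staig \cite{SS} pointed out that the signal comes from the intersection of
the front with the rim of the fireball. More recent studies treat wakes with
realistic transverse flow \cite{CMPRY} and beyond hydrodynamics \cite{KMSW}.
To our knowledge, none of them gives a necessary and sufficient condition for
the cone to produce a peak, or its strength in closed form.

In the following we derive both, for jets of arbitrary production point at
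midrapidity. We call a \emph{Mach peak} a feature of the final distribution
that is caused by the cone and grows without bound as $\eta/s\to0$. This
definition separates it from the wake and from broad flow effects. The
results at $\eta/s=0$ are exact in linear response, and viscosity is included
at leading order. We set $\hbar=k_B=1$ and measure velocities in units of the
speed of light. The speed of sound is $c=1/\sqrt3$, and
$\bar c=\sqrt{1-c^2}$.

\section{Analytical setup}

\subsection{Medium and jet}

As in Ref.~\cite{Bouras}, the medium is a classical massless gas with
degeneracy $g$ and constant $\eta/s$, and it does not hadronize. We take zero
chemical potential and the Gubser background. With proper time $\tau$,
transverse radius $r$, and space-time rapidity $\xi$, define
$t,\theta\in(0,\pi)$ by
\begin{equation}
\cot t=\frac{1-q^2\tau^2+q^2r^2}{2q\tau},\quad
\cot\theta=\frac{1+q^2\tau^2-q^2r^2}{2qr}.
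\label{coord}
\end{equation}
In the rescaled metric \cite{GY}
\begin{equation}
\frac{ds^2}{\tau^2}=\frac{-dt^2+d\theta^2+\sin^2\theta\,d\phi^2}{\sin^2t}+d\xi^2
\label{metric}
\end{equation}
the fluid is at rest. Its ideal temperature and enthalpy density are
$\hat T=\tau T=\hat T_0\sin^{2/3}t$ and
$h=4g\hat T^4/\pi^2=h_0\sin^{8/3}t$. For numerical illustration we use the
RHIC parameters of Ref.~\cite{GY}, which give $1/q=4.3$~fm and, for $g=16$,
$\hat T_0=3.74$.

The jet is a pointlike, lightlike source at $\xi=0$, with transverse position
$(x_0+\tau,b)$. We write
\begin{equation}
r_0^2=x_0^2+b^2,\qquad \kappa=\sqrt{1+q^2r_0^2}.
\end{equation}
It deposits equal amounts of energy and momentum. The rate
$\dot E=-dE/dt\ge0$ is an arbitrary smooth function that vanishes outside a
finite interval $0<\tau_a<\tau<\tau_b$. Along the path,
Eq.~(\ref{coord}) gives $\cot t=qx_0+\kappa^2/(2q\tau)$.

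On the unit sphere $(\theta,\phi)$, transverse light rays run along great
circles at unit speed in $t$. Define the meridians
\begin{equation}
\vb y_\phi(t)=(\sin t\cos\phi,\ \sin t\sin\phi,\ -\cos t).
\end{equation}
At $\tau=0$, Eq.~(\ref{coord}) is a stereographic projection. Mapping the
initial position and direction of the jet with it gives the path
\begin{equation}
\vb x(t)=\vb y_0(t)-2\,[\vb a\cdot\vb y_0(t)]\,\vb a,\quad
\vb a=(qx_0,qb,1)/\kappa .
\label{jet}
\end{equation}

Let $\chi=\delta\hat T/\hat T$ and the velocity perturbation $\vb v$ on the
sphere be integrated over $\xi$. This removes all $\xi$ derivatives exactly,
so the source need not be boost invariant. The linearized ideal equations are
\begin{equation}
\begin{split}
\partial_t\chi+\tfrac13\nabla\cdot\vb v&=\tfrac13\,j\,\delta_{\vb x(t)},\\
\partial_t\vb v-\tfrac13\cot t\;\vb v+\nabla\chi&=j\,\vb n\,\delta_{\vb x(t)},
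\end{split}
\label{lin}
\end{equation}
where $\vb n=d\vb x/dt$. A quantum of laboratory energy $E$ on the path has
energy $E\kappa^2\sin t/(2q)$ in the frame (\ref{metric}). The factor
$\sin t$ is the redshift, and the constant follows from the value $E\tau$ at
$\tau\to0$. Dividing the deposited energy by $h$ and by the area factor
$1/\sin^2t$ gives
\begin{equation}
j=\frac{\kappa^2\sin^{1/3}t}{2qh_0}\,\dot E .
\label{j}
\end{equation}

\subsection{Final particle distribution}

We count particles at null infinity, $r\to\infty$ at fixed $\tau-r$. The use
of a conformal map for this purpose is due to Hofman and Maldacena \cite{HM};
see Refs.~\cite{Barata,GT} for related detectors in expanding fluids.

By Eq.~(\ref{coord}), null infinity is the surface $\theta=\pi-t$, with
$\cot t=-q(\tau-r)$. A detector at azimuth $\phi$ therefore moves along
$\vb y_\phi(t)$, with velocity $\vb m=d\vb y_\phi/dt$. At fixed $t$ the
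Knudsen number on this surface is of order $\eta/s$. Hydrodynamics thus
applies there, and no freeze-out temperature is needed.

The surface has the null tangent $\ell=\partial_t-\partial_\theta$ and the
measure $\ell^\mu dt\,d\phi\,d\xi$. On it
$\partial_\tau=q\sin^2t\,\ell$, so that $p_T=-q\sin^2t\;p\cdot\ell$. The
azimuth and rapidity of a particle equal $\phi$ and $\xi$. Put
$\Omega=-\hat u\cdot\ell$, where $\hat u$ is the four-velocity of the fluid.
In its rest frame $-p\cdot\ell=\Omega\,p(1-\cos\vartheta)$, and
\[
\int\frac{d^3p}{p}\,\delta\big(\lambda-p(1-\cos\vartheta)\big)\,e^{-p/\hat T}
=2\pi\hat T e^{-\lambda/2\hat T}.
\]
The Cooper-Frye flux \cite{CF} is then
\begin{equation}
\frac{dN}{d\xi\,d\phi\,dp_T}=\frac{g\,p_T}{4\pi^2q^2}\int_0^\pi
\frac{\hat T\,dt}{\Omega\sin^4t}\,e^{-p_T/(2q\Omega\hat T\sin^2t)} .
\end{equation}
To first order, $\Omega$ differs from $1/\sin t$ by the factor
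$1-\vb v\cdot\vb m$. The jet-induced change of $dN/(d\phi\,dp_T)$, integrated
over rapidity, is therefore
\begin{equation}
\delta N=q\!\int_0^\pi\! dt\,hP\Big[\chi+\vb v\cdot\vb m
+\frac{p_T}{T_e}(\chi-\vb v\cdot\vb m)\Big],
\label{obs}
\end{equation}
with the fields evaluated at $\vb y_\phi(t)$ and
\begin{equation}
P(p_T,t)=\frac{p_Te^{-p_T/T_e}}{2T_e^3},\qquad T_e=2q\hat T_0\sin^{5/3}t .
\end{equation}
For $p_T>0$ the weight $P$ vanishes faster than any power at $t=0$ and
$t=\pi$.

\section{Results}

We first determine when the cone produces a peak and what its shape is. We
then apply this to the three scenarios of Ref.~\cite{Bouras}.

\subsection{The cone and its contact with the detector}

Sound fronts in the metric (\ref{metric}) obey
$(\partial_t\Psi)^2=c^2[|\nabla\Psi|^2+(\partial_\xi\Psi)^2/\sin^2t]$.
Let $D$ be the distance on the sphere from the emission point $\vb x(t_1)$.
In the variables $D/c$ and $\xi/c$ this is the equation for light fronts.
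Rescaling the light cone of Eq.~(\ref{metric}) gives the front at time $t_2$,
\begin{equation}
\cos\frac Dc=\cos t_1\cos t_2+\sin t_1\sin t_2\cosh\frac\xi c .
\label{cone}
\end{equation}
The $(3+1)$-dimensional Mach cone is the envelope of these surfaces over
$t_1$. It exists for every path, since the jet moves through the fluid at
unit speed.

From now on $D$ is the distance from $\vb x(t_1)$ to $\vb y_\phi(t_2)$, and
\begin{equation}
\Delta=t_2-t_1,\quad \Sigma=t_1+t_2,\quad F=D-c\Delta .
\end{equation}
We call $0<t_1<t_2<\pi$ a \emph{Mach pair} for the angle $\phi$ if
\begin{equation}
F=\partial_{t_1}F=\partial_{t_2}F=0 .
\label{pair}
\end{equation}
The first two conditions put the detector on the cone at $\xi=0$. The third
says that it grazes the cone. If $\vb k_1$ and $\vb k_2$ are the directions
of the sound ray at its two ends, the derivative conditions read
$\vb n\cdot\vb k_1=\vb m\cdot\vb k_2=c$.

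These equations can be solved. Equation~(\ref{jet}) gives
\begin{multline*}
\cos D=\cos t_1\cos t_2+\cos\phi\sin t_1\sin t_2\\
-\frac{2}{\kappa^2}(qx_0\sin t_1-\cos t_1)\\
\times[q(x_0\cos\phi+b\sin\phi)\sin t_2-\cos t_2].
\end{multline*}
In terms of half angles, with $0\le\phi<2\pi$, this becomes
\begin{gather}
\cos D={\rm Re}\big(z^2e^{-i\Delta}+w^2e^{-i\Sigma}\big),\label{cosD}\\
\begin{split}
\kappa z&=qb\cos\tfrac\phi2+(i-qx_0)\sin\tfrac\phi2,\\
\kappa w&=qb\sin\tfrac\phi2+(i+qx_0)\cos\tfrac\phi2 .
\end{split}\label{zw}
\end{gather}
Note that $|z|^2+|w|^2=1$. We abbreviate
\[
d=c\Delta,\qquad C=\cos(d/2),\qquad S=\sin(d/2).
\]

Write $ze^{-i\Delta/2}=\alpha-i\beta$. The condition $\partial_\Sigma D=0$
gives $w^2e^{-i\Sigma}=\pm(1-\alpha^2-\beta^2)$, and $\partial_\Delta D=c$
gives $\alpha\beta=cCS$. Finally, $D=d$ gives $\beta^2=S^2$ for the upper
sign and $\alpha^2=C^2$ for the lower one. There are thus two types of
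solution,
\begin{align}
{\rm A:}\ \ z&=e^{i\Delta/2}(cC-iS),& w&=\varsigma\,\bar c\,C\,e^{i\Sigma/2},
\label{A}\\
{\rm B:}\ \ z&=e^{i\Delta/2}(C-icS),& w&=i\varsigma\,\bar c\,S\,e^{i\Sigma/2},
\label{B}
\end{align}
with $\varsigma=\pm1$. Call the two expressions for $z$ $Z_A(\Delta)$ and
$Z_B(\Delta)$. They are real at $\Delta=0$ and satisfy
\begin{equation}
Z_A'=\tfrac13Se^{i\Delta/2},\qquad Z_B'=\tfrac i3Ce^{i\Delta/2}.
\label{Zp}
\end{equation}
Both have positive imaginary part for $0<\Delta\le\pi$. Since
${\rm Im}\,z\ge0$, this fixes the sign of $z$ as written.

All steps are reversible. The Mach angles $\phi_M$ are therefore the
intersections of the ellipse $z(\phi)$, which encodes the jet, with the two
fixed curves $Z_{A,B}(\Delta)$. The phase of $w$ then determines $\Sigma$,
which must satisfy $\Delta<\Sigma<2\pi-\Delta$.

We need two derivatives at a Mach pair. Differentiating Eq.~(\ref{cosD})
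twice gives $F_{\Delta\Sigma}=0$ and
\[
\sin d\;(F_{\Delta\Delta},F_{\Sigma\Sigma})=
\begin{cases}\bar c^2(-S^2,\,C^2)&{\rm A},\\ \bar c^2(C^2,\,-S^2)&{\rm B}.\end{cases}
\]
Differentiating it once in $\phi$, with $\partial_\phi z=-w^*/2$ and
$\partial_\phi w=z^*/2$, gives $\partial_\phi F$. For both types,
\begin{equation}
\det\frac{\partial^2F}{\partial t_i\partial t_j}=-\bar c^4,\qquad
\partial_\phi F=-\varsigma\,\bar c\sin t_2 .
\label{hess}
\end{equation}
Every Mach pair is thus a nondegenerate saddle of $F$.

\subsection{The Mach peak and its viscous smearing}

\emph{At $\eta/s=0$ and $p_T>0$, $\delta N$ is a smooth function of $\phi$
except at the Mach angles and, if $b=0$, at $\phi=0,\pi$. Up to a continuous
remainder, each Mach pair contributes}
\begin{gather}
\delta N={\cal A}\,P(p_T,t_2)\,\big[\varsigma(\phi_M-\phi)\big]_+^{-1/2},
\label{peak}\\
{\cal A}=\frac{\kappa^2\dot E(t_1)\sin^{1/6}t_1\,\sin^{7/3}t_2}
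{\sqrt{2\bar c\sin d}} .
\label{amp}
\end{gather}
Here $[x]_+^{-1/2}$ vanishes for $x<0$. We leave out the curve of production
points for which Eq.~(\ref{pair}) has a solution with $t_2=\pi$. It plays no
role in the scenarios below.

To derive this, split $\vb v$ into a divergence-free part and a gradient. The
first is the diffusion wake. By Eq.~(\ref{lin}) its propagator is
$(\sin t_2/\sin t_1)^{1/3}$ times the transverse projector, whose kernel is
singular only at $D=0$. The great circles of the jet and the detector
coincide only if $z=0$ or $w=0$, that is, for $b=0$ and $\phi=0,\pi$.
Otherwise they cross transversally, and near a crossing $(t_1,t_2)$ can be
traded for the relative position of the two points. The kernel is then
integrated against a smooth function of this position and of $\phi$. Hence
the wake contributes a smooth function of $\phi$.

For sound, put $\chi=\chi_lY_{lm}$ and $\vb v=u_l\nabla Y_{lm}/(cL)$, with
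$L^2=l(l+1)$. Without the source, $\chi_\pm=\chi_l\pm iu_l$ obey
\begin{equation}
\partial_t\chi_\pm=\mp icL\chi_\pm+\tfrac16\cot t\,(\chi_\pm-\chi_\mp).
\label{mode}
\end{equation}
The coupling between $\chi_+$ and $\chi_-$ can be removed order by order in
$1/L$. The propagator is a sum of $e^{\mp icL\Delta}$ times series in $1/L$,
with leading amplitude $(\sin t_2/\sin t_1)^{1/6}$. Its kernel is singular
only on the front $F=0$. The front never reaches the antipode, since
$c\Delta<\pi$.

Near the front we sum over $l$ using Laplace's formula,
$P_l(\cos D)\simeq(2/\pi L\sin D)^{1/2}\cos(LD-\pi/4)$. An impulse
$\chi=\delta_{\vb x}/3$, $\vb v=\vb n\delta_{\vb x}$ at $t_1$ then produces
\begin{multline}
\chi\simeq\Big(\frac13+c\,\vb n\cdot\vb k_1\Big)
\Big(\frac{\sin t_2}{\sin t_1}\Big)^{1/6}\\
\times\int_0^\infty\frac{dL\,\sqrt L\,\cos(LF-\pi/4)}{(2\pi)^{3/2}\sqrt{\sin D}},
\qquad \vb v\simeq\frac{\chi}{c}\,\vb k_2 .
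\label{front}
\end{multline}
The first factor projects the impulse onto the outgoing wave. The omitted
terms have the same phase and lower powers of $L$, or are smooth.

Now multiply by $j(t_1)$, insert the result into Eq.~(\ref{obs}), and
integrate over $t_1$ and $t_2$. Where $F\neq0$ we integrate by parts in $L$,
and where a time derivative of $F$ is nonzero we integrate by parts in that
time. Both regions give smooth functions of $\phi$.

The boundaries add nothing. At $t_2=t_1$ we have $F=D>0$, because the source
acts at finite $\tau$. As $t_2\to\pi$, each derivative and each order in
$1/L$ costs a finite power of $1/\sin t_2$, which $P$ absorbs. Only the Mach
pairs remain.

At a Mach pair the first factor of Eq.~(\ref{front}) is $2/3$, and
$\vb v\cdot\vb m=\chi$. The bracket in Eq.~(\ref{obs}) reduces to $2\chi$. By
Eq.~(\ref{hess}), stationary phase \cite{Hormander} supplies the factor
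$2\pi/(\bar c^2L)$ and no additional phase. This leaves
\begin{equation}
\frac{2qhPj}{\sqrt{2\pi\sin d}}\Big(\frac{\sin t_2}{\sin t_1}\Big)^{1/6}
\int_0^\infty\frac{dL}{\sqrt L}\cos\Big(LF_0-\frac\pi4\Big),
\label{Lint}
\end{equation}
with $h$ and $P$ taken at $t_2$ and $j$ at $t_1$. The saddle value is
$F_0=\varsigma\bar c\sin t_2\,(\phi_M-\phi)+O((\phi-\phi_M)^2)$. The integral
equals $\sqrt\pi\,[F_0]_+^{-1/2}$, and Eq.~(\ref{j}) then gives
Eqs.~(\ref{peak}) and (\ref{amp}). Higher orders fall at least as $L^{-3/2}$
and are continuous in $\phi$.

The peak is a fold caustic, like a rainbow. It is always an excess of
particles, and its angle is independent of $p_T$. It is also no harder than
the background arriving at the same time, because the term $p_T/T_e$ in
Eq.~(\ref{obs}) cancels at a Mach pair.

We now include viscosity at leading order. The Navier-Stokes equations
\cite{GY} add to $\partial_tu_l$ the term
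$-\frac43(\eta/s)L^2u_l\sin^{1/3}t/\hat T_0$. This gives the familiar
acoustic damping \cite{SS,Yan}, here a factor $e^{-\Lambda L^2/2}$ with
\begin{equation}
\Lambda=\frac{4}{3\hat T_0}\,\frac\eta s\int_{t_1}^{t_2}\sin^{1/3}t\,dt .
\end{equation}
The surviving modes have $L\lesssim(\eta/s)^{-1/2}$ and are hydrodynamic. The
other viscous effects are of relative order $\eta/s$, $(\eta/s)L$, or
$(\eta/s)^2L^3$, hence at most $(\eta/s)^{1/2}$. They include the changes of
the background, the sound speed, and the distribution function. Hydrodynamics
fails very close to $t=\pi$, where $P$ is exponentially small. We cut this
region off smoothly, which does not affect the leading term.

Inserting the damping factor into Eq.~(\ref{Lint}) convolves the peak with a
Gaussian. As $\eta/s\to0$,
\begin{gather}
\delta N=\frac{{\cal A}\,P(p_T,t_2)}{\sqrt\sigma}\,
{\cal F}\Big(\frac{\varsigma(\phi_M-\phi)}{\sigma}\Big)+O(1),\label{visc}\\
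\sigma^2=\frac{2\,\eta/s}{\hat T_0\sin^2t_2}\int_{t_1}^{t_2}\sin^{1/3}t\,dt,
\label{width}\\
{\cal F}(x)=\int_0^\infty\frac{du}{\sqrt{2\pi u}}\,e^{-(x-u)^2/2}.
\end{gather}
The function ${\cal F}$ has its maximum, $1.02$, at $x=0.765$. At fixed
energy loss the height of the peak scales as $(\eta/s)^{-1/4}$. Away from the
singular angles the integrations by parts hold uniformly in $\eta/s$, and
$\delta N$ stays bounded.

\subsection{Scenario I}

\emph{A jet with $b=0$ has Mach angles if and only if it is aimed at the
center and starts at $qr_0>qr_c=1.417$. It then has two, at $\pm\phi_M$ with
$\phi_M>129^\circ$.}

For $b=0$, Eq.~(\ref{zw}) shows that $zw$ is real. For type A this requires
$t_2=\arctan[\tan(d/2)/c]=\Delta/2-\arg Z_A$. Since $\arg Z_A>0$, this
contradicts $t_2>\Delta$. For type B it requires
\begin{equation}
t_2=\frac\pi2+\arctan\Big(c\tan\frac d2\Big).
\end{equation}
Here $0<dt_2/d\Delta<1/2$, so $t_1=t_2-\Delta$ decreases with $\Delta$. It is
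positive only for $\Delta<\Delta_c$, where $\Delta_c=1.9125$ solves
$t_2=\Delta$.

On this interval $\arg Z_B=\Delta/2+\pi/2-t_2$ increases from $0$ to
$(\pi-\Delta_c)/2$. The phase of $z=Z_B$ gives $-qx_0=\cot\arg Z_B$. There is
thus one solution for $\Delta$ if $-qx_0>\tan(\Delta_c/2)=1.417$, and none
otherwise. The modulus gives $|\cos(\phi/2)|=\bar cS$, so the two angles are
$\pi\pm2\arcsin(\bar cS)$. At $\Delta_c$ the offset from $\pi$ takes its
largest value, $50.7^\circ$.

For RHIC parameters $r_c=6.1$~fm. The radial jet of Ref.~\cite{Bouras} starts
at $4$~fm. In our setting it forms a cone, but gives no Mach peak however
small the viscosity.

\subsection{Scenario II}

We next allow any impact parameter. Define $r_*$ by
\begin{equation}
\frac{q^2r_*^2-1}{q^2r_*^2+1}=c\sin\frac{\pi}{2c},\qquad qr_*=1.272 .
\end{equation}
For RHIC parameters $r_*=5.5$~fm.

\emph{A jet with $r_0<r_*$ has exactly one Mach angle if}
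\begin{equation}
2q^2b^2>1+q^2x_0^2,
\label{crit}
\end{equation}
\emph{and none otherwise. The angle lies on the same side as $b$ and is
smaller than $71^\circ$.} The peak is present whenever the jet is losing
energy at the corresponding time $t_1$.

Setting $t_1=t_2=0$ in Eq.~(\ref{cosD}) gives
${\rm Re}(z^2+w^2)=1-2/\kappa^2$. Inserting Eqs.~(\ref{A}) and (\ref{B})
yields
\begin{equation}
1-\frac{2}{\kappa^2}=G(\Delta)+\frac23(\cos\Delta-\cos\Sigma)\times
\begin{cases}-C^2&{\rm A},\\ S^2&{\rm B},\end{cases}
\label{G}
\end{equation}
where $G=\cos\Delta\cos d+c\sin\Delta\sin d$. Since
$G'=-\bar c^2\sin\Delta\cos d$, the minimum of $G$ on $[0,\pi]$ is
$c\sin(\pi/2c)$. Hence $1-2/\kappa^2<G$ for $r_0<r_*$.

The admissibility condition $\Delta<\Sigma<2\pi-\Delta$ is equivalent to
$\cos\Delta>\cos\Sigma$. By Eq.~(\ref{G}) it always fails for type B and
always holds for type A. In particular, $z=Z_A$ has no solution with
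$\Delta=\pi$. It remains to count the solutions with $0<\Delta<\pi$.

Write $Z_A=X+iY$, so that
\begin{equation}
\begin{split}
X&=c\,C\cos\tfrac\Delta2+S\sin\tfrac\Delta2,\\
Y&=c\,C\sin\tfrac\Delta2-S\cos\tfrac\Delta2 .
\end{split}
\end{equation}
By Eq.~(\ref{Zp}) both increase with $\Delta$. Thus $X\ge c$ and
$0\le Y\le c\cos(c\pi/2)=0.356$, which implies $X+qx_0Y>0$ for $r_0<r_*$. The
equation $z=Z_A$ reads
\begin{equation}
\sin\tfrac\phi2=\kappa Y,\qquad qb\cos\tfrac\phi2=\kappa(X+qx_0Y).
\label{angle}
\end{equation}
It has no solution for $b=0$. By reflection we may take $b>0$, and then
$0<\phi<\pi$. It follows that ${\rm Im}\,w>0$ and $\varsigma=+1$. Eliminating
$\phi$ leaves
\begin{equation}
Q(\Delta)\equiv(X+qx_0Y)^2+q^2b^2Y^2=\frac{q^2b^2}{\kappa^2}.
\label{Q}
\end{equation}
At any root, Eqs.~(\ref{Zp}), (\ref{angle}), and (\ref{A}) give
\[
Q'=\tfrac23\,qb\,S\;{\rm Im}\big(we^{i\Delta/2}\big)
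=\tfrac23\,qb\,\bar c\,SC\sin t_2>0 .
\]
Every crossing is upward, so there is at most one.

The difference $Q(\pi)-q^2b^2/\kappa^2$ is positive at $b=0$ and never
vanishes for $r_0<r_*$. It is therefore positive throughout this disc. At the
other end, $Q(0)=c^2$, and $Q$ initially increases. A root thus exists
exactly when $q^2b^2/\kappa^2>1/3$, which is Eq.~(\ref{crit}). Finally,
$\sin(\phi_M/2)=\kappa Y<0.576$ gives the bound on the angle.

Equations~(\ref{Q}) and (\ref{angle}) determine $\Delta$ and $\phi_M$. The
phase of $w$ gives $\cot(\Sigma/2)=qx_0+qb\tan(\phi_M/2)$. This fixes all
quantities in Eq.~(\ref{visc}).

The path $x_0=0$, $b=1/q$ can be solved explicitly. Here
$z=e^{i\phi/2}/\sqrt2$, so $d=\pi/3$, $t_2=3\pi/4$, and
\begin{equation}
\phi_M=\pi\Big(\frac1{\sqrt3}-\frac12\Big)=13.9^\circ .
\end{equation}
The sound that forms the peak is emitted at $\tau=2.6$~fm, and the width is
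$\sigma=1.36\sqrt{\eta/s}$. The peak is separated from the jet axis,
$\sigma<\phi_M$, only for $\eta/s\lesssim0.03$. This last number is an
estimate, since Eq.~(\ref{visc}) is asymptotic.

\subsection{Scenario III}

Reference~\cite{Bouras} places the jets at
$(x_0,b)=r_0(\cos\phi_{\rm jet},\sin\phi_{\rm jet})$, with $r_0=4$~fm and
$90^\circ\le\phi_{\rm jet}\le270^\circ$. By Eq.~(\ref{crit}), Mach angles
exist only for $\phi_{\rm jet}<122^\circ$ and $\phi_{\rm jet}>238^\circ$.
This excludes their off-center jet at $135^\circ$.

The angles can be bounded on the whole circle. Equation~(\ref{zw}) gives
$X={\rm Re}\,z\le qr_0/\kappa$. Since $X$ and $Y$ increase,
\begin{equation}
\sin\frac{|\phi_M|}{2}\le\kappa Y(\Delta_m),\qquad
X(\Delta_m)=\frac{qr_0}{\kappa}.
\end{equation}
For $r_0=4$~fm one finds $\Delta_m=1.613$ and $|\phi_M|\le9.7^\circ$. Mirror
pairs of jets do give a Mach double peak, but it lies within $10^\circ$ of
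the axis.

If the production points are instead averaged with a smooth density in the
plane, the source in Eq.~(\ref{lin}) becomes smooth, and so does $\delta N$.
Observing a Mach peak thus requires a selection on the jet path.

\section{Discussion}

Equation~(\ref{visc}) gives the law behind the fading of the Mach signal with
viscosity reported in Ref.~\cite{Bouras}. It also supports the conclusion of
that work that the multiple-jet double peak is not a Mach signal. For weak
jets on their semicircle, no Mach peak comes near the observed $50^\circ$.

Our result differs on the choice of jet. Reference~\cite{Bouras} singled out
the jet moving against the radial flow as the way to measure the Mach angle.
Within $r_*$, Eq.~(\ref{crit}) instead selects tangential jets, with
$|b|>1/(\sqrt2\,q)=3.0$~fm. A cone that merely crosses the detector's path is
averaged out by the integral over arrival times. A peak needs grazing
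contact. It can then be identified by its fixed angle in all $p_T$ bins and
by its asymmetric profile, with the tail pointing toward the jet axis.

These statements have limits. The $20$~GeV jet of Ref.~\cite{Bouras} is not a
weak source, and its medium is not Gubser flow, so we do not contradict the
simulated distributions. We have not computed the smooth part of $\delta N$,
which includes sound and may have broad maxima of its own. An abrupt start or
stop of the energy loss can add further sharp features. Hadronization ends the
conformal evolution and adds thermal smearing. Finally, our distribution is
integrated over rapidity. By Eq.~(\ref{cone}), the same Mach angles apply at
strictly zero rapidity, but the profile there is different and the wake is no
longer smooth.

\section{Conclusion}

We have determined which jets in a longitudinally and transversely expanding
conformal plasma leave a sharp Mach signal in the final azimuthal
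distribution. In linear response the Mach angles are the intersections of an
ellipse with two fixed curves. Within $1.27/q$ of the center this reduces to
the condition $2q^2b^2>1+q^2x_0^2$ for a single peak. Its strength and its
leading viscous profile are given by Eqs.~(\ref{amp}) and (\ref{visc}).
Tangential jets at small $\eta/s$ provide a direct test of these formulas in
transport or hydrodynamic simulations. The extension to strong sources and to
a nonconformal equation of state remains open.

\end{document}
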